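\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}

\begin{document}

\title[The best constant in Newman's inequality]{Exponential sums as sums of translates,\\ and the best constant in Newman's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For real exponents $\lambda_0<\dots<\lambda_n$ let $f$ be a real linear combination of the functions $e^{\lambda_jt}$ with at least $n-1$ real zeros $x_k$, all simple. We show that $\log|f(t)|=J(t)+\sum_k\log|t-x_k|$ is a sum of translates function with a convex field $J$, and we estimate $\sum_kJ'(x_k)$ in terms of the exponents. From this we obtain the best constants in several inequalities. The constant in Newman's inequality for M\"untz polynomials is $4$, as conjectured by Borwein and Erd\'elyi, and the constant in the reverse estimate is $2$. On a finite interval we prove Markov and Bernstein--Szeg\H{o} inequalities for exponential sums which contain the classical polynomial ones. Finally, $|f'(0)|\le n\|f\|_{[-1,1]}$ for every $f(t)=a_0+\sum_{j=1}^na_je^{\lambda_jt}$, whatever the real exponents are.
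\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper determines the best constants in the Markov and Bernstein inequalities for real exponential sums or, after the substitution $x=e^t$, for M\"untz polynomials. The proofs rest on one structural fact. If an exponential sum $f$ has the largest possible number of real zeros $x_k$, then
\[
\log|f(t)|=J(t)+\sum_k\log|t-x_k|
\]
is a \emph{sum of translates function} whose \emph{field} $J$ is convex, and the slopes of $J$ at the nodes $x_k$ add up to the sum of the exponents, up to a small explicit error. The consequence that is easiest to state is the following.

\begin{theorem}\label{thm:newman}
Let $n\ge1$, let $\Lambda=\{0=\lambda_0<\lambda_1<\dots<\lambda_n\}$ and $S:=\sum_{j=0}^n\lambda_j$. Put
\[
M(\Lambda):=\sup\frac{\|xp'(x)\|_{[0,1]}}{\|p\|_{[0,1]}},
\]
where the norms are supremum norms and $p$ runs over the non-zero M\"untz polynomials $p(x)=\sum_{j=0}^na_jx^{\lambda_j}$. Then
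\begin{equation}\label{eq:newman}
4S-2\lambda_{n-1}-2\lambda_n\le M(\Lambda)\le 4S-2\lambda_1 .
\end{equation}
In particular $2S\le M(\Lambda)<4S$, and neither of the constants $2$ and $4$ can be improved.
\end{theorem}

Thus $M(\Lambda)/S\to4$ along every sequence of exponent sets with $\lambda_n/S\to0$. The results for finite intervals and for exponents of both signs are Theorems \ref{thm:finite} and \ref{thm:free}. We first describe the background.

\medskip
In 1976 Newman \cite{Newman} proved that $\frac23S\le M(\Lambda)\le11S$. Frappier \cite{Frappier} lowered $11$ to $8.29$, which is the smallest value we know of in the literature. On the basis of computations, Borwein and Erd\'elyi conjectured that the best constant is $4$; see \cite[Sec.~6.1]{BEbook} and \cite{BELp}. For $n+1$ arbitrary real exponents and an interval of length $L$, Benko, Erd\'elyi and Szabados \cite{BES} showed that the Markov factor of the exponential sums has the order $\sum|\lambda_j|+n^2/L$. Their upper bound is $11\sum|\lambda_j|+128(n+1)^2/L$.

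A second line of work asks for estimates at interior points that do not involve the exponents. It goes back to Schmidt \cite{Schmidt} and Lorentz \cite{Lorentz}. Borwein and Erd\'elyi \cite{BEBern} found the correct order: if $f$ runs over the sums of a constant and $n$ real exponential terms, and $d=\min(y-a,b-y)>0$, then
\begin{equation}\label{eq:BE}
\frac{n-1}{(e-1)d}\le\sup_f\frac{|f'(y)|}{\|f\|_{[a,b]}}\le\frac{2n-1}{d}.
\end{equation}
We replace the upper bound by $n/d$ and show that this is asymptotically exact at every point.

\medskip
Our starting point is the work of Farkas, Nagy and R\'ev\'esz \cite{FNR} on sums of translates, which grew out of the extremal problems of Bojanov \cite{Bojanov79} and Fenton \cite{Fenton}. Their homeomorphism theorem describes the oscillating functions of a \emph{product system} with an almost arbitrary field. As they point out, this is a different framework from that of linear Chebyshev--Haar systems, where the corresponding result is due to Videnskii \cite{Videnskii}. Exponentially weighted polynomials, studied recently by R\'ev\'esz and Szokol \cite{RS}, belong to both frameworks. Exponential sums with general exponents seem to belong only to the linear one: they have no root factors, and their Chebyshev polynomials are not known explicitly.

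We show that they can be treated as a product system after all, provided that the field is allowed to depend on the nodes. What we take from \cite{FNR} is this point of view; the homeomorphism theorem itself is not needed.

\medskip
The argument has two steps. First, we control the dependence of the field on the nodes. For this we write the determinant $\det(e^{\lambda_jx_k})$ as an integral over a Gelfand--Tsetlin polytope and apply the FKG correlation inequality. The integral formula is classical. It is a form of the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}, compare \cite{Bar}, which was applied to total positivity by Gross and Richards \cite{GR}. Second, we apply the resulting estimates not only to an extremal function $f$, but to every $f-c$ with $|c|<\|f\|$, and integrate in $c$.

Some devices of the second step are also familiar. Integration over the values of an extremal polynomial occurs in Bojanov's work on the longest polynomial \cite{Bojanov82}. Symmetrizing sums over zeros by divided differences is the usual way to derive loop equations in random matrix theory. The average with respect to the arcsine measure in Section \ref{sec:free} is in the spirit of the potential theoretic Bernstein inequalities of Baran \cite{Baran} and Totik \cite{Totik}.

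\section{Setting and preliminaries}\label{sec:setting}

Let $n\ge1$ and let $\Lambda=\{\lambda_0<\dots<\lambda_n\}$ be a set of real numbers. We write
\[
E(\Lambda):=\operatorname{span}_\RR\{e^{\lambda_0t},\dots,e^{\lambda_nt}\},\qquad
S:=\sum_{j=0}^n\lambda_j,\qquad S_\pm:=\sum_{j=0}^n\max(\pm\lambda_j,0).
\]
By Rolle's theorem, a non-zero real exponential sum with $r$ terms has at most $r-1$ real zeros, counted with multiplicity. Hence $E(\Lambda)$ is a Haar space on $\RR$. If $0\in\Lambda$ and $f\in E(\Lambda)$ is not constant, then $f'$ has at most $n-1$ real zeros.

Suppose that the real zeros $x_1<\dots<x_m$ of a non-zero $f\in E(\Lambda)$ are all simple. The \emph{field} of $f$ is the real analytic function $J:\RR\to\RR$ determined by
\begin{equation}\label{eq:field}
\log|f(t)|=J(t)+\sum_{k=1}^m\log|t-x_k| .
\end{equation}
Writing $f(t)=(t-x_k)R(t)$ we have $f''(x_k)/f'(x_k)=2R'(x_k)/R(x_k)$, that is,
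\begin{equation}\label{eq:stieltjes}
\frac{f''(x_k)}{f'(x_k)}=2J'(x_k)+2\sum_{j\ne k}\frac1{x_k-x_j}.
\end{equation}
The structural result is this.

\begin{theorem}\label{thm:field}
Let $f\in E(\Lambda)$ be non-zero and have exactly $m\ge n-1$ real zeros $x_1<\dots<x_m$, all simple. Then its field $J$ has the following properties.
\begin{enumerate}[{\rm (i)}]
\item $J$ is convex on $\RR$.
\item For every $I\subseteq\{1,\dots,m\}$ we have $-S_-\le\sum_{k\in I}J'(x_k)\le S_+$.
\item If $m=n$, then
\[
2S-\lambda_{n-1}-\lambda_n\le 2\sum_{k=1}^nJ'(x_k)=\sum_{k=1}^n\frac{f''(x_k)}{f'(x_k)}\le 2S-\lambda_0-\lambda_1 .
\]
\end{enumerate}
\end{theorem}

In the next two theorems $a<b$ are real numbers and $\|\cdot\|$ is the supremum norm on $[a,b]$.

\begin{theorem}\label{thm:finite}
Suppose that $0\in\Lambda$, and let $f\in E(\Lambda)$. Then for $a<y<b$
\begin{equation}\label{eq:BS}
f'(y)^2\le\Bigl(\frac{n^2}{(y-a)(b-y)}+\frac{2S_-}{y-a}+\frac{2S_+}{b-y}\Bigr)\bigl(\|f\|^2-f(y)^2\bigr).
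\end{equation}
Moreover,
\begin{equation}\label{eq:markov}
\|f'\|\le\Bigl(\frac{2n^2}{b-a}+4\max(S_-,S_+)\Bigr)\|f\| .
\end{equation}
None of the numerical coefficients in these two inequalities can be decreased.
\end{theorem}

Letting all exponents tend to $0$ we recover the inequalities of Bernstein--Szeg\H{o} and of A.~A.~Markov for polynomials of degree $n$. If $0\notin\Lambda$, one applies the theorem to $\Lambda\cup\{0\}$.

\begin{theorem}\label{thm:free}
Let $a<y<b$ and $d:=\min(y-a,b-y)$. For every $f(t)=a_0+\sum_{j=1}^na_je^{\lambda_jt}$ with arbitrary real $a_j$ and $\lambda_j$ we have
\begin{equation}\label{eq:free}
|f'(y)|\le\frac nd\sqrt{\|f\|^2-f(y)^2}.
\end{equation}
The supremum of $|f'(y)|/\|f\|$ over these $f$ equals $n/d$ if $n$ is odd and $y=(a+b)/2$. For every fixed $y$ it is $(1+o(1))n/d$ as $n\to\infty$.
\end{theorem}

Section \ref{sec:basic} contains the facts about the exponential determinant, from which Theorem \ref{thm:field} is derived in Section \ref{sec:field}. The estimates of Theorems \ref{thm:newman}, \ref{thm:finite} and \ref{thm:free} are proved in Sections \ref{sec:newman}, \ref{sec:finite} and \ref{sec:free}, respectively. All assertions about sharpness are verified in Section \ref{sec:examples}, and Section \ref{sec:app} gives some applications.

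\section{Basic properties of the exponential determinant}\label{sec:basic}

Consider triangular arrays $\mu=(\mu^k_j)_{0\le j\le k\le n}$ with the fixed last row $\mu^n_j=\lambda_j$. The \emph{Gelfand--Tsetlin polytope} $G\subset\RR^{n(n+1)/2}$ is the set of choices for the other entries such that
\begin{equation}\label{eq:GT}
\mu^{k+1}_j\le\mu^k_j\le\mu^{k+1}_{j+1}\qquad(0\le j\le k\le n-1).
\end{equation}
It is compact and has positive volume. Denote the row sums by $s_k:=\sum_j\mu^k_j$, put $s_{-1}:=0$, and define for $\xx=(x_0,\dots,x_n)\in\RR^{n+1}$
\begin{equation}\label{eq:H}
H(\xx):=H_\Lambda(\xx):=\int_G\exp\Bigl(\sum_{k=0}^nx_k(s_k-s_{k-1})\Bigr)\,d\mu>0 .
\end{equation}
For a single exponent we understand this as $H(x_0)=e^{\lambda_0x_0}$. We include the short proof of the classical formula.

\begin{lemma}\label{lem:det}
We have
\[
\det\bigl(e^{\lambda_jx_k}\bigr)_{j,k=0}^n=H(\xx)\prod_{0\le k<l\le n}(x_l-x_k).
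\]
In particular, $H$ is a symmetric function of $x_0,\dots,x_n$.
\end{lemma}

\begin{proof}
We use induction, the case of one exponent being trivial. Take out the factor $e^{\lambda_jx_n}$ from the $j$th row, so that the last column consists of ones. Subtract from each row, except the first, the preceding one, and expand along the last column. Since
\[
e^{\lambda_{j+1}u}-e^{\lambda_ju}=u\int_{\lambda_j}^{\lambda_{j+1}}e^{\nu u}\,d\nu\qquad(u=x_k-x_n),
\]
the determinant equals
\[
\prod_{k<n}(x_n-x_k)\int_{\lambda_0}^{\lambda_1}\!\!\cdots\!\int_{\lambda_{n-1}}^{\lambda_n}e^{x_n(S-\sum_j\nu_j)}\det\bigl(e^{\nu_jx_k}\bigr)_{j,k=0}^{n-1}\,d\nu_{n-1}\cdots d\nu_0 .
\]
The induction hypothesis, with $\mu^{n-1}_j=\nu_j$, gives the formula. Symmetry follows because both the determinant and the product are antisymmetric.
\end{proof}

We need the continuous form of the FKG inequality. Here $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.

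\begin{theorem}[Fortuin, Kasteleyn, Ginibre \cite{FKG}; for this form see \cite{KR}]\label{thm:FKG}
Let $\rho$ be a compactly supported probability density on $\RR^N$ such that $\rho(u\vee v)\rho(u\wedge v)\ge\rho(u)\rho(v)$ for all $u,v$. Then any two continuous, coordinatewise non-decreasing functions have non-negative covariance with respect to $\rho$.
\end{theorem}

\begin{lemma}\label{lem:H}
At every point of $\RR^{n+1}$ the following hold.
\begin{enumerate}[{\rm (a)}]
\item For $1\le r\le n+1$, the sum of any $r$ of the partial derivatives $\partial_k\log H$ lies between the sum of the $r$ smallest and the sum of the $r$ largest elements of $\Lambda$. In particular $\sum_{k=0}^n\partial_k\log H=S$.
\item $\partial_k\partial_l\log H\le0$ whenever $k\ne l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\xx$, and let $\rho$ be the probability density which is proportional to the integrand of \eqref{eq:H} on $G$ and vanishes outside $G$. With $\xi_k:=s_k-s_{k-1}$, differentiation under the integral sign gives
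\[
\partial_k\log H=\int\xi_k\,\rho,\qquad \partial_k\partial_l\log H=\Cov_\rho(\xi_k,\xi_l).
\]
Since $H$ is symmetric and $\xx$ is arbitrary, it suffices to prove each assertion for one choice of the indices.

For (a) we take the indices $0,\dots,r-1$. The sum is then the mean value of $s_{r-1}$, and \eqref{eq:GT} implies $\lambda_j\le\mu^{r-1}_j\le\lambda_{j+n-r+1}$ for $0\le j\le r-1$.

For (b) we take the indices $0$ and $n$. Each inequality in \eqref{eq:GT} compares a coordinate with another coordinate or with a constant, so $G$ is closed under $\vee$ and $\wedge$. On $G$ the density $\rho$ is the exponential of an affine function. Therefore Theorem \ref{thm:FKG} applies to $\rho$. The functions $s_0$ and $s_{n-1}$ are non-decreasing, while $\xi_0=s_0$ and $\xi_n=S-s_{n-1}$. Hence
\[
\partial_0\partial_n\log H=-\Cov_\rho(s_0,s_{n-1})\le0. \qedhere
\]
\end{proof}

\section{Convexity of the field and slope estimates}\label{sec:field}

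\begin{proof}[Proof of Theorem \ref{thm:field}]
Write $P(t):=\prod_{k=1}^m(t-x_k)$.

\smallskip
First let $m=n$. The elements of $E(\Lambda)$ vanishing at $x_1,\dots,x_n$ form a one-dimensional space, which contains the determinant of Lemma \ref{lem:det} as a function of $x_0=t$. Thus
\begin{equation}\label{eq:product}
f(t)=C\,P(t)\,H(t,x_1,\dots,x_n)
\end{equation}
with a constant $C\ne0$. By \eqref{eq:H}, $e^{J}$ is the Laplace transform of a positive measure. So $J$ is convex by H\"older's inequality, which proves (i).

Put
\[
h_k(t):=(\partial_k\log H)(t,x_1,\dots,x_n)\qquad(k=0,\dots,n),
\]
so that $h_0=J'$. Let $k\ge1$. At $t=x_k$ the zeroth and the $k$th arguments of the symmetric function $H$ coincide, whence
\begin{equation}\label{eq:sym}
J'(x_k)=h_0(x_k)=h_k(x_k).
\end{equation}
By Lemma \ref{lem:H}(b) the function $h_k$ is non-increasing. Consequently, for $I\subseteq\{1,\dots,n\}$,
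\begin{equation}\label{eq:sandwich}
\sum_{k\in I}h_k(x_n)\le\sum_{k\in I}J'(x_k)\le\sum_{k\in I}h_k(x_1).
\end{equation}
In each of the two outer sums all partial derivatives are taken at the same point. So Lemma \ref{lem:H}(a) applies to them and yields (ii).

For $I=\{1,\dots,n\}$ the outer sums in \eqref{eq:sandwich} are $S-h_0(x_n)$ and $S-h_0(x_1)$. By \eqref{eq:sym} and Lemma \ref{lem:H}(a) with $r=2$,
\begin{align*}
2h_0(x_n)&=h_0(x_n)+h_n(x_n)\le\lambda_{n-1}+\lambda_n,\\
2h_0(x_1)&=h_0(x_1)+h_1(x_1)\ge\lambda_0+\lambda_1 .
\end{align*}
This gives the two inequalities in (iii). The equality there follows by summing \eqref{eq:stieltjes} over $k$, since the fractions cancel in pairs.

\smallskip
Now let $m=n-1$. Put
\[
H^+(t):=H_{\Lambda\setminus\{\lambda_0\}}(t,x_1,\dots,x_m),\qquad H^-(t):=H_{\Lambda\setminus\{\lambda_n\}}(t,x_1,\dots,x_m).
\]
By Lemma \ref{lem:det} we have $PH^+\in E(\Lambda\setminus\{\lambda_0\})$ and $PH^-\in E(\Lambda\setminus\{\lambda_n\})$. Each of these two exponential sums has $n-1$ zeros, so all its $n$ coefficients are non-zero. It follows that the positive function $R:=H^+/H^-$ tends to $0$ at $-\infty$ and to $\infty$ at $+\infty$. Further, $R$ takes each value $r$ at most once, because the non-zero element $P\cdot(H^+-rH^-)$ of $E(\Lambda)$ has at most $n$ zeros, counted with multiplicity. So $R$ is an increasing bijection from $\RR$ onto $(0,\infty)$.

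The elements of $E(\Lambda)$ vanishing at $x_1,\dots,x_{n-1}$ form a two-dimensional space. Hence $f=P\cdot(\alpha H^++\beta H^-)$ with some real $\alpha,\beta$. If $\alpha\beta<0$, then $\alpha R+\beta$ would vanish somewhere, and $f$ would have $n$ real zeros counted with multiplicity. Therefore $\alpha\beta\ge0$ and
\[
e^J=|\alpha|H^++|\beta|H^- .
\]
This is again the Laplace transform of a positive measure, which proves (i). Moreover,
\[
J'=(\log H^-)'+\frac{|\alpha|R'}{|\alpha|R+|\beta|},\qquad\text{whence}\qquad(\log H^-)'\le J'\le(\log H^+)'.
\]
The functions $\log H^\pm$ are the fields of $PH^\pm$, which have the maximal number of zeros for their sets of exponents. Thus (ii) follows from the first case; for $n=1$ it is void.
\end{proof}

\section{The Markov factor of a M\"untz space}\label{sec:newman}

In this section $\lambda_0=0$. The functions $x^{\lambda_0},\dots,x^{\lambda_n}$ form a Haar system on $[0,1]$. By the alternation theorem their span contains a function $T$ with $\|T\|_{[0,1]}=1$ for which there are points $\eta_0<\dots<\eta_n$ in $[0,1]$ with $T(\eta_j)=(-1)^{n-j}$. Since $T'$ has at most $n-1$ positive zeros, these zeros are $\eta_1,\dots,\eta_{n-1}$, and we have $\eta_0=0$, $\eta_n=1$. In particular, $T$ is strictly monotone on each $[\eta_{j-1},\eta_j]$. The following lemma is well known, see \cite[Secs.~3.3 and 6.1]{BEbook}.

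\begin{lemma}\label{lem:cheb}
There are real numbers $\gamma_0,\dots,\gamma_n$ with $\sum_j|\gamma_j|=T'(1)$ such that every M\"untz polynomial $p$ with exponents in $\Lambda$ satisfies
\begin{equation}\label{eq:riesz}
xp'(x)=\sum_{j=0}^n\gamma_j\,p(\eta_jx)\qquad(0<x\le1).
\end{equation}
Consequently $M(\Lambda)=T'(1)$.
\end{lemma}

\begin{proof}
Let $\ell_0,\dots,\ell_n$ be the Lagrange basis of the M\"untz space for the nodes $\eta_j$, and put $\gamma_j:=\ell_j'(1)$. Interpolating the M\"untz polynomial $u\mapsto p(ux)$ and differentiating at $u=1$ gives \eqref{eq:riesz}. By Rolle's theorem, the positive zeros of $\ell_j'$ lie strictly between consecutive zeros $\eta_i$ ($i\ne j$) of $\ell_j$, one in each gap, and there are no others. Hence $\ell_j$ changes sign at $\eta_{j+1},\dots,\eta_n$ and nowhere else to the right of $\eta_j$, and $\ell_n'(1)>0$. So $\gamma_j$ has the sign $(-1)^{n-j}$, and $T'(1)=\sum_j\gamma_jT(\eta_j)=\sum_j|\gamma_j|$.
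\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:newman}]
Put $f(t):=T(e^t)$. The half-line $(-\infty,0]$ is the union of $n$ intervals, and on each of them $f$ runs monotonically between $-1$ and $1$. For $|c|<1$ the function $f-c\in E(\Lambda)$ therefore has $n$ simple zeros $x_1(c)<\dots<x_n(c)$, one in each interval.

The function $|f'|$ is locally absolutely continuous and tends to $0$ at $-\infty$. Its derivative $|f'|\,f''/f'$ is integrable on $(-\infty,0]$. Substituting $c=f(t)$ on each of the $n$ intervals, we obtain
\begin{equation}\label{eq:level}
M(\Lambda)=|f'(0)|=\int_{-\infty}^0\frac{f''(t)}{f'(t)}\,|f'(t)|\,dt=\int_{-1}^1\sum_{k=1}^n\frac{f''(x_k(c))}{f'(x_k(c))}\,dc .
\end{equation}
By Theorem \ref{thm:field}(iii), applied to $f-c$, the last integrand lies between $2S-\lambda_{n-1}-\lambda_n$ and $2S-\lambda_1$. This proves \eqref{eq:newman}. Since $\lambda_{n-1}+\lambda_n\le S$, we also get $M(\Lambda)\ge2S$. For sharpness see Example \ref{ex:cheb}.
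\end{proof}

\section{Extensions to finite intervals}\label{sec:finite}

In this section and the next we assume $0\in\Lambda$, and $\|\cdot\|$ is the supremum norm on $[a,b]$. At an interior point the extremal functions may have one alternation point fewer than a Chebyshev polynomial. This is why Theorem \ref{thm:field} includes the case $m=n-1$.

\begin{definition}
A non-constant $f\in E(\Lambda)$ with $\|f\|=1$ is \emph{oscillating} if it takes the values $\pm1$ with alternating signs at $n$ points of $[a,b]$. A number $c\in(-1,1)$ is a \emph{regular level} of $f$ if it is not a critical value of $f$ on $\RR$.
\end{definition}

All but finitely many levels are regular. If $f$ is oscillating and $c$ is regular, then $f-c$ has at least $n-1$ real zeros, all simple, so Theorem \ref{thm:field} applies to $f-c$.

\begin{lemma}\label{lem:extremal}
Let $y\in[a,b]$ and $\beta\in\RR$. If a non-constant $f$ maximizes the functional $\ell(u):=u'(y)+\beta u(y)$ on the unit ball of $E(\Lambda)$, then $f$ is oscillating.
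\end{lemma}

\begin{proof}
Since $\ell\ne0$, we have $\|f\|=1$. The set $A:=\{t\in[a,b]:|f(t)|=1\}$ is finite. By the Hahn--Banach and Riesz theorems, $\ell$ is represented by a measure on $[a,b]$ of total variation $\ell(f)$. Such a measure is supported on $A$ and has the sign of $f$ there. Thus
\begin{equation}\label{eq:positive}
\ell(u)\ge0\qquad\text{for every $u\in E(\Lambda)$ with $uf\ge0$ on $A$}.
\end{equation}

Suppose that $f$ has only $s\le n-2$ sign changes along $A$. Choose distinct points $z_1,\dots,z_s\ne y$ and a sign $\sigma$ such that $\sigma f(t)\prod_i(t-z_i)>0$ on $A$. Let $\delta\ne0$ be small. By Lemma \ref{lem:det}, applied to $s+3$ of the exponents, there is $u\in E(\Lambda)$ which equals
\[
\sigma\,(t-y)(t-y-\delta)\prod_{i=1}^s(t-z_i)
\]
times a positive smooth function. No point of $A$ lies strictly between $y$ and $y+\delta$, so $uf\ge0$ on $A$. On the other hand, $\ell(u)=u'(y)$ has the sign of $-\sigma\delta\prod_i(y-z_i)$. This is negative for one choice of the sign of $\delta$, contradicting \eqref{eq:positive}.
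\end{proof}

\begin{lemma}\label{lem:reduction}
Let $a<y<b$ and $B>0$. If the inequality $f'(y)^2\le B^2(1-f(y)^2)$ holds for all oscillating $f$, then it holds for all $f\in E(\Lambda)$ with $\|f\|\le1$.
\end{lemma}

\begin{proof}
The inequality is trivial for constants. So by Lemma \ref{lem:extremal} it holds for the maximizers of $u'(y)+\beta u(y)$. By the Cauchy--Schwarz inequality it follows that
\[
f'(y)+\beta f(y)\le\sqrt{B^2+\beta^2}\qquad(\beta\in\RR,\ \|f\|\le1).
\]
If $v:=f(y)\in(-1,1)$, the choice $\beta=Bv/\sqrt{1-v^2}$ gives $f'(y)\le B\sqrt{1-v^2}$, and the same applies to $-f$. If $|v|=1$, then $f'(y)=0$.
\end{proof}

We now set up a weighted form of \eqref{eq:level}. Let $f$ be oscillating and let $\Omega\subseteq(a,b)$ be an open interval. For a regular level $c$, denote by $x_k$ all the real zeros of $f-c$ and by $J$ its field, and put
\[
I:=\{k:x_k\in\Omega\},\qquad m:=\#I,\qquad \varphi(t):=J'(t)+\sum_{j\notin I}\frac1{t-x_j}.
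\]
We write $g[x,x']$ for the divided difference of a function $g$, with $g[x,x]=g'(x)$. For $g$ differentiable at the points $x_k$ ($k\in I$), formula \eqref{eq:stieltjes} gives
\begin{equation}\label{eq:W}
W_g(c):=-\sum_{k\in I}\frac{(gf')'(x_k)}{f'(x_k)}=-\sum_{j,k\in I}g[x_j,x_k]-2\sum_{k\in I}g(x_k)\varphi(x_k).
\end{equation}
The critical points of $f$ divide $\overline\Omega$ into finitely many closed intervals, which we call \emph{branches}. On a branch we can use $c=f(t)$ as the variable, and the term which the branch contributes to $W_g(c)$ is $-\frac{d}{dc}(gf')$. Hence, \emph{if $g$ is smooth on a branch and $gf'$ vanishes at both of its ends, then this branch contributes zero to $\int_{-1}^1W_g(c)\,dc$.}

\begin{proof}[Proof of \eqref{eq:BS}]
By Lemma \ref{lem:reduction} we may assume that $f$ is oscillating. We may also assume $f'(y)\ne0$, so that $v:=f(y)\in(-1,1)$. We take $\Omega=(a,b)$ and
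\[
Q(t):=(t-a)(b-t),\qquad D:=Q(y),\qquad g(t):=\frac{Q(t)}{t-y}=\frac D{t-y}+a+b-y-t .
\]
Abbreviate $\kappa:=Df'(y)^2$. We claim first that
\begin{equation}\label{eq:integral}
\int_{-1}^1\Bigl(W_g(c)-\frac{\kappa}{(c-v)^2}\Bigr)dc=\frac{2\kappa}{1-v^2}.
\end{equation}
Since $g(a)=g(b)=0$, the product $gf'$ vanishes at the ends of all branches. So the branches not containing $y$ contribute zero. Let $[c_1,c_2]$ be the range of $f$ on the branch that contains $y$. On this branch the function $U:=gf'-\kappa/(f-v)$ is smooth, because its singularity at $y$ is removable. Therefore this branch, together with the term $-\kappa/(c-v)^2$ on $[c_1,c_2]$, contributes
\[
-\int_{c_1}^{c_2}\frac{dU}{dc}\,dc=\frac\kappa{c_2-v}+\frac\kappa{v-c_1}.
\]
Subtracting the integral of $\kappa/(c-v)^2$ over $[-1,1]\setminus[c_1,c_2]$ leaves $\kappa/(1-v)+\kappa/(1+v)$, which is \eqref{eq:integral}.

Next we estimate the integrand at a regular level $c\ne v$. With $Z:=\sum_{k\in I}1/(x_k-y)$ we have
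\[
-\sum_{j,k\in I}g[x_j,x_k]=m^2+DZ^2,\qquad\frac{f'(y)}{v-c}=\varphi(y)-Z ,
\]
the second identity being the derivative of \eqref{eq:field} for $f-c$ at $y$. So \eqref{eq:W} yields
\begin{equation}\label{eq:loop}
W_g(c)-\frac\kappa{(c-v)^2}=m^2-D\varphi(y)^2-2\sum_{k\in I}(Q\varphi)[x_k,y].
\end{equation}
We treat the summands of $\varphi$ separately. Let $a<x<b$. Since $J$ is convex,
\[
(QJ')[x,y]=D\,J'[x,y]+Q[x,y]\,J'(x)\ge(a+b-x-y)J'(x).
\]
For $\psi(t)=1/(t-z)$ with $z\notin(a,b)$ we have $Q(z)\le0$, and so
\[
(Q\psi)[x,y]=-1-\frac{Q(z)}{(x-z)(y-z)}\ge-1 .
\]
If $m'$ is the number of zeros of $f-c$ outside $(a,b)$, then \eqref{eq:loop} is thus at most
\[
m^2+2mm'+2\sum_{k\in I}(x_k+y-a-b)J'(x_k).
\]
Here $m^2+2mm'\le(m+m')^2\le n^2$ and $-(b-y)<x_k+y-a-b<y-a$. We apply Theorem \ref{thm:field}(ii) separately to the indices with $J'(x_k)>0$ and to those with $J'(x_k)<0$. This bounds \eqref{eq:loop} by $n^2+2(y-a)S_++2(b-y)S_-$. Inserting the bound into \eqref{eq:integral} and dividing by $2D$ gives \eqref{eq:BS}.
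\end{proof}

Near the endpoints we need a second estimate.

\begin{proposition}\label{prop:onesided}
Let $f$ be oscillating, let $a\le y<b$, and suppose that $f'(y)<0$. Then
\[
(b-y)|f'(y)|\le2n^2-(2n-1)(1-f(y))+4(b-y)S_- .
\]
\end{proposition}

\begin{proof}
Put $v:=f(y)$, $\Omega:=(y,b)$ and $g(t):=b-t$. Only the branch starting at $y$ contributes to the integral of $W_g$, and we get
\[
\int_{-1}^1W_g(c)\,dc=-g(y)f'(y)=(b-y)|f'(y)| .
\]
By \eqref{eq:W} we have $W_g(c)=m^2-2\sum_{k\in I}(b-x_k)\varphi(x_k)$. By Theorem \ref{thm:field}(ii), the summand $J'$ of $\varphi$ contributes at most $2(b-y)S_-$ to this expression. A zero $x_j\le y$ gives a non-positive contribution. A zero $x_j\ge b$ contributes
\[
2\sum_{k\in I}\frac{b-x_k}{x_j-x_k}\le2m .
\]
Therefore $W_g(c)\le N(c)^2+2(b-y)S_-$, where $N(c)$ is the number of zeros of $f-c$ in $(y,\infty)$.

The function $f$ has at most $n$ intervals of monotonicity in $(y,\infty)$, and on the first one it is smaller than $v$. Hence $N(c)\le n$ for all $c$, and $N(c)\le n-1$ for $c>v$. It follows that
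\[
\int_{-1}^1N(c)^2\,dc\le n^2(1+v)+(n-1)^2(1-v)=2n^2-(2n-1)(1-v). \qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:markov}]
Let $M$ be the norm of the differentiation operator on $E(\Lambda)$, and let $K$ be the factor on the right of \eqref{eq:markov}. Suppose that $M>K$. Take $f$ with $\|f\|=1$ and $y\in[a,b]$ such that $f'(y)=-M$. By Lemma \ref{lem:extremal}, applied to $-f$ with $\beta=0$, the function $f$ is oscillating. The reflection $t\mapsto a+b-t$ interchanges $S_+$ and $S_-$. So, changing the sign of $f$ if necessary, we may assume $y\le(a+b)/2$.

We claim that
\begin{equation}\label{eq:gain}
M(y-a)\le(2n-1)(1-f(y)).
\end{equation}
This is trivial if $y=a$. Let $y>a$. Then $n\ge2$, because for $n=1$ the function $|f'|$ is strictly monotone. From \eqref{eq:BS} we obtain
\[
M^2\le\frac K2\Bigl(\frac1{y-a}+\frac1{b-y}\Bigr)\le\frac K{y-a},
\]
whence $M(y-a)<1$. Since $f'\in E(\Lambda)$, we have $\|f''\|\le M^2$. By Taylor's formula
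\[
1-f(y)\ge f(a)-f(y)\ge M(y-a)-\tfrac12M^2(y-a)^2\ge\tfrac12M(y-a),
\]
and \eqref{eq:gain} follows.

Adding \eqref{eq:gain} to the estimate of Proposition \ref{prop:onesided} gives $(b-a)M\le2n^2+4(b-a)S_-$. Thus $M\le K$, a contradiction.
\end{proof}

\section{A Bernstein inequality independent of the exponents}\label{sec:free}

Here only the convexity of the field is used.

\begin{proof}[Proof of \eqref{eq:free}]
We may assume that $f\in E(\Lambda)$ with $0\in\Lambda$ and $\#\Lambda=n+1$. Restricting $f$ to $[y-d,y+d]$ and making an affine change of variable, we may assume $[a,b]=[-1,1]$ and $y=0$. By Lemma \ref{lem:reduction} it is enough to consider an oscillating $f$ with $|f(0)|<1$.

For $\ve>0$ let $\omega_\ve$ be the harmonic measure of the domain $\overline\CC\setminus[-1,1]$ at the point $i\ve$. It is an even probability measure on $[-1,1]$. Let $\mathcal G(z)=\log|z+\sqrt{z^2-1}|$ be the Green function of this domain with pole at infinity; note that $\mathcal G(i\ve)\le\ve$. For every real $x$ the function $\log|z-x|-\mathcal G(z)$ is subharmonic and bounded above in the domain. Hence
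\[
\int\log|t-x|\,d\omega_\ve(t)\ge\log|i\ve-x|-\ve .
\]
Let $c\ne f(0)$ be a regular level, and let $x_k(c)$ and $J$ be the zeros and the field of $f-c$. Since $J$ is convex and $\omega_\ve$ is even, we have $\int J\,d\omega_\ve\ge J(0)$. There are at most $n$ zeros, so \eqref{eq:field} gives
\begin{equation}\label{eq:jensen}
\int\log|f(t)-c|\,d\omega_\ve(t)-\log|f(0)-c|\ge\sum_k\frac12\log\Bigl(1+\frac{\ve^2}{x_k(c)^2}\Bigr)-n\ve .
\end{equation}

We integrate \eqref{eq:jensen} with respect to the arcsine measure $dc/(\pi\sqrt{1-c^2})$. The logarithmic potential of this measure is constant on $[-1,1]$. As $|f|\le1$ on $[-1,1]$, the left-hand side therefore has integral zero; the order of integration may be changed because $\log|f(t)-c|$ is bounded above. On the right we keep only the zeros in an interval $[-\delta,\delta]$ on which $|f|<1$, and substitute $c=f(t)$. This yields
\[
n\ge\int_{-\delta}^\delta\frac1{2\ve}\log\Bigl(1+\frac{\ve^2}{t^2}\Bigr)\frac{|f'(t)|}{\pi\sqrt{1-f(t)^2}}\,dt .
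\]
Put $t=\ve s$ and let $\ve\to0$. Since $\int_\RR\frac12\log(1+s^{-2})\,ds=\pi$, Fatou's lemma gives $n\ge|f'(0)|/\sqrt{1-f(0)^2}$.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

The first three examples complete the proofs of Theorems \ref{thm:newman}, \ref{thm:finite} and \ref{thm:free}. By $T_n$ we denote the classical Chebyshev polynomial of degree $n$.

\begin{example}\label{ex:cheb}
For $n=1$ both sides of \eqref{eq:newman} equal $2\lambda_1=2S$, so the constant $2$ in Theorem \ref{thm:newman} is attained. For $\lambda_j=j$ we have $T(x)=T_n(2x-1)$. Hence $M(\Lambda)=2n^2$, while $4S=2n(n+1)$, and the constant $4$ cannot be lowered.

For the same exponents $f(t)=T_n(2e^t-1)$ satisfies $f'(0)=2n^2$ and
\[
f'(y)^2=\frac{n^2e^y}{1-e^y}\bigl(1-f(y)^2\bigr)\qquad(y<0).
\]
Take $b=0$, and let successively $a\to-\infty$, $y\to0$ and $n\to\infty$. We see that the coefficients of $S_+$ in \eqref{eq:BS} and \eqref{eq:markov} cannot be decreased. By reflection the same holds for $S_-$.
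\end{example}

\begin{example}\label{ex:poly}
For $\ve>0$ the function
\[
T_n\Bigl(\frac{2e^{\ve t}-e^{\ve a}-e^{\ve b}}{e^{\ve b}-e^{\ve a}}\Bigr)
\]
belongs to $E(\{0,\ve,\dots,n\ve\})$ and has norm $1$ on $[a,b]$. As $\ve\to0$ it converges in $C^1[a,b]$ to the Chebyshev polynomial of $[a,b]$, and $S_+\to0$. So the coefficients of $n^2$ in Theorem \ref{thm:finite} cannot be decreased. Since $|T_n'(0)|=n$ for odd $n$, the supremum in Theorem \ref{thm:free} equals $n/d$ at the midpoint for these $n$.
\end{example}

\begin{example}\label{ex:laguerre}
We show that \eqref{eq:free} is asymptotically exact at every point. Let $L_r$ be the Laguerre polynomial of degree $r$, put $N:=r+\frac12$, and let $\psi_r(t):=e^{-Nt}L_r(2Nt)$. We use three standard facts.
\begin{enumerate}[{\rm (a)}]
\item $|\psi_r|\le1$ on $[0,\infty)$, see \cite[(7.21.3)]{Szego}.
\item Cauchy's estimate on $|z|=\frac12$ for the generating function $(1-z)^{-1}e^{-xz/(1-z)}$ gives $|L_r(x)|\le2^{r+1}e^{x/3}$ for $x\ge0$. Hence $|\psi_r(t)|\le2e^{-Nt/60}$ for $t\ge2.2$.
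\item By the Plancherel--Rotach formula \cite[Thm.~8.22.8]{Szego}, there are constants $C_r=O(\sqrt r)$ such that, uniformly on $[\frac12,\frac32]$,
\[
C_r\psi_r(t)=\bigl(t(2-t)\bigr)^{-1/4}\bigl(\sin(N\Theta(t)+3\pi/4)+o(1)\bigr),
\]
where $\Theta'(t)=\sqrt{(2-t)/t}$.
\end{enumerate}
Put $k:=\lfloor\sqrt r\rfloor$ and $F_r(t):=C_r(t(2-t))^k\psi_r(t)$. By (c), $|F_r|\le1+o(1)$ on $[\frac12,\frac32]$. On $[0,\frac12]\cup[\frac32,2.2]$ we have $|t(2-t)|\le\frac34$, and for $t\ge2.2$ we have $|t(2-t)|\le e^t$. So by (a) and (b), $F_r\to0$ uniformly on these sets. Altogether, $|F_r|\le1+o(1)$ on $[0,\infty)$.

By (c) we also have $F_r(1+s/N)=\sin(s+\theta_r)+o(1)$ uniformly for $|s|\le\pi$, with suitable real $\theta_r$. The mean value theorem, applied on short intervals around a zero of this sine, gives points $t_r\to1$ with $|F_r'(t_r)|\ge(1-o(1))r$.

By symmetry we may assume $d=y-a$. Then $f(t):=F_r(t_r(t-a)/d)$ satisfies $\|f\|\le1+o(1)$ and $|f'(y)|\ge(1-o(1))r/d$. This $f$ is an exponential times a polynomial of degree $r+2k$. Replacing $t$ by $(e^{\ve t}-1)/\ve$ in the polynomial, we see that $f$ is a limit in $C^1[a,b]$ of exponential sums with $r+2k+1$ terms. For given $n$ take the largest $r$ with $r+2k+1\le n$. Then $r/n\to1$, and the last assertion of Theorem \ref{thm:free} follows.
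\end{example}

\begin{example}
The assumption $m\ge n-1$ in Theorem \ref{thm:field} cannot be weakened. The function $f(t)=2\cosh t-1$ belongs to $E(\{-1,0,1\})$ and has $0=n-2$ real zeros. Its field $J=\log f$ satisfies $J''=(4-2\cosh t)/f^2$, which is negative for large $|t|$. Also, the exponents in Theorem \ref{thm:free} have to be real, as the functions $\sin\lambda t$ show.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Newman's inequality in $L^q$}
The following estimate was proved with the constant $12$ in \cite{BELp} and with $8.29$ in \cite{ErdLp}.

\begin{corollary}
Let $1\le q<\infty$, and let $\lambda_1,\dots,\lambda_n>-1/q$ be distinct. For every $p(x)=\sum_{j=1}^na_jx^{\lambda_j}$ with complex coefficients,
\[
\|xp'(x)\|_{L^q[0,1]}\le\Bigl(\frac1q+4\sum_{j=1}^n\Bigl(\lambda_j+\frac1q\Bigr)\Bigr)\|p\|_{L^q[0,1]}.
\]
\end{corollary}

\begin{proof}
The M\"untz polynomial $P(x):=x^{1/q}p(x)$ has the positive exponents $\lambda_j+1/q$, so $P(0)=0$. Dilations $P(x)\mapsto P(\eta x)$ with $0\le\eta\le1$ do not increase its norm in $L^q([0,1],dx/x)$. By \eqref{eq:riesz} and Theorem \ref{thm:newman}, the norm of $xP'(x)$ in this space is at most $4\sum_j(\lambda_j+1/q)$ times that of $P$. It remains to note that $xP'(x)=x^{1/q}(xp'(x)+p(x)/q)$.
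\end{proof}

\subsection{The spacing of alternation points}

\begin{corollary}
Let $\Lambda$ be as in Theorem \ref{thm:newman}, and let $p$ be a real M\"untz polynomial with exponents in $\Lambda$ and $\|p\|_{[0,1]}\le1$. Then
\[
\bigl(xp'(x)\bigr)^2\le\frac{2S}{\log(1/x)}\bigl(1-p(x)^2\bigr)\qquad(0<x<1).
\]
Consequently, the alternation points of the Chebyshev polynomial $T$ satisfy
\[
\sqrt{\log(1/\eta_{j-1})}-\sqrt{\log(1/\eta_j)}\ge\frac{\pi}{\sqrt{8S}}\qquad(2\le j\le n).
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:BS} to $p(e^t)$ with $b=0$, and let $a\to-\infty$. This gives the first inequality. It says that the derivative of $\arccos T(e^{-s})$ is at most $\sqrt{2S/s}$ in modulus between two consecutive alternation points, where this function changes by $\pi$. Integration gives the second inequality.
\end{proof}

\subsection{Matrix semigroups}

\begin{corollary}
Let $A$ be a diagonalizable linear operator on a finite-dimensional normed space, with all eigenvalues in $(-\infty,0]$. Then, in the operator norm,
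\[
\|A\|\le4\,|\tr A|\,\sup_{t\ge0}\|e^{tA}\| ,
\]
and the constant $4$ is best possible.
\end{corollary}

\begin{proof}
For a vector $u$ and a linear functional $u^*$, the function $\operatorname{Re}u^*(e^{tA}u)$ is a M\"untz polynomial in $x=e^{-t}$. The sum of its exponents is at most $|\tr A|$, and its derivative at $t=0$ is $\operatorname{Re}u^*(Au)$. So the estimate follows from Theorem \ref{thm:newman}. For sharpness take $A=-x\,d/dx$ on the polynomials of degree at most $n$ with the supremum norm on $[0,1]$. Then $\|e^{tA}\|=1$, $\|A\|=2n^2$ and $|\tr A|=n(n+1)/2$.
\end{proof}

\section{Further questions}

We do not claim that the constant $4$ is best possible in $L^q$ for finite $q$. Iterating \eqref{eq:markov} gives estimates for higher derivatives, but not the sharp ones, and an analogue of V.~A.~Markov's inequality for exponential sums is not proved here. It would also be of interest to know which other totally positive kernels, in place of $e^{\lambda t}$, admit a version of Theorem \ref{thm:field}.

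\end{document}
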